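\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Od}{\mathrm O(d)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Testing hyperplane, axial and rotational symmetry in polynomial time: unknown subspaces without eigenvalue gaps}
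\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown symmetry of a multivariate distribution is usually located through the eigenvectors of the covariance matrix. This fails when eigenvalues are repeated, as they always are under rotational symmetry or after whitening, and a direct search over directions takes time exponential in the dimension. We show that the search can be avoided. For hyperplane symmetry, axial symmetry, and rotational symmetry within an unknown subspace of any given dimension, we construct tests that run in time polynomial in both the sample size $n$ and the dimension $d$, control the level in finite samples, and are consistent against every alternative. The only assumption is a bound on the total variance. The tests detect departures of size $d^{O(1)}/\sqrt n$ in a kernel distance, with an extra factor $\log n$ for rotations, and the rate $n^{-1/2}$ cannot be improved. They rest on an algorithm that approximates the best mirror of an arbitrary polynomial within a factor $d^{O(1)}$. In the opposite direction, we prove that testing invariance under reflection through an unknown subspace of prescribed dimension is NP-hard, even when the eigenvalues are well separated.
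\end{abstract}

\section{Introduction}

A distribution may be symmetric without our knowing its axis, its mirror or its plane of rotation. A test must then locate the symmetry as well as verify it. Given a family $\cG$ of compact subgroups of the orthogonal group $\Od$ and a random vector $X$ with mean $\mu$, the null hypothesis is
\begin{equation}\label{eq:null}
H_0:\ \text{there is } G\in\cG \text{ such that } g(X-\mu)\overset{\mathcal L}{=}X-\mu \text{ for all } g\in G .
\end{equation}
Tests for a single specified group are well developed; see \citet{hudecova2021} and \citet{chiu2023}. This paper concerns families that contain every position of a given symmetry.

\paragraph*{The reduction to principal axes}
\citet{cholaquidis2026} study \eqref{eq:null} for reflections through an unknown subspace. They assume that the covariance matrix $\Sigma$ has simple spectrum. Since a symmetry commutes with $\Sigma$, it can then only change the signs of principal components. This leaves $2^d$ candidates, and only $d$ for each of their two leading cases, axial and hyperplane symmetry. Each candidate is tested by a bootstrap that is asymptotically valid under smoothness conditions. The same reduction underlies the moment method of \citet{hagemeyer2022}. The concluding section of \citet{cholaquidis2026} asks for a reduction, and a calibration, for richer groups such as rotational and cylindrical symmetry and symmetry after an unknown affine map.

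\paragraph*{Why the covariance matrix is not enough}
The simple-spectrum assumption excludes many of the distributions of interest. Two mirrors that are not perpendicular force a repeated eigenvalue, and so does any rotational symmetry. The uniform law on a rotated cube has $d^2$ mirrors and a scalar covariance matrix. Whitening, which is needed when the symmetry is affine, makes all eigenvalues equal.

With unlimited computing time none of this matters, because one can minimize an empirical distance over all of $\cG$. But a net of the unit sphere has exponentially many points, and the distance is not convex. There is also reason to expect hardness: \citet{hagemeyer2022} reduces graph automorphism to the problem of deciding whether a distribution has any linear symmetry. The positive results we know use additional structure. \citet{mesters2024} identify a full frame of mirrors from a generic moment tensor. \citet{soleymani2026} recover, in a regression setting, a subgroup of bounded index in a known finite group. We know of no polynomial-time method that decides whether an arbitrary distribution has a mirror.

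\paragraph*{Our contribution}
We give such a method, and we show that it cannot be extended to all reflections.
\begin{itemize}
\item Theorem~\ref{thm:reduction} replaces the reduction to principal axes by one that needs no assumption. From any polynomial it computes a short list of directions, one of which is a mirror (or an axis) within a factor $d^{O(1)}$ of the best possible.
\item Theorem~\ref{thm:main} turns this into tests of hyperplane, axial and rotational symmetry. They run in time $(nd)^{O(1)}$, have finite-sample level, and are consistent. Their separation rate is optimal in $n$ for the two reflections, and optimal up to $\log n$ for rotations. Corollary~\ref{cor:affine} allows an unknown affine transformation.
\item Theorem~\ref{thm:hard} shows that reflection through a subspace of prescribed dimension is NP-hard to test even under simple spectrum. So in the worst case the exponential family of candidates of \citet{cholaquidis2026} cannot be replaced by an efficient procedure, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
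\end{itemize}
Eigenvalue gaps are therefore neither necessary nor sufficient for efficient testing. These are results about what is possible in polynomial time. Our exponents are absolute but very large, and the tests are not proposed for practical use.

Several of our tools are borrowed. We use a moment relaxation \citep{lasserre2001} and read off solutions from eigenvectors of a random combination of multiplication matrices \citep{corless1997,henrion2005,he2024}. We select the relaxed solution by a determinant criterion \citep{kiefer1960}, much as spread-out relaxed solutions are used in list decoding \citep{karmalkar2019}. One estimate counts zeros in the manner of \citet{wegner1981}. Infinitesimal symmetries are read from a linear operator, as in \citet{cahill2023}. The ingredients specific to this problem are an algebraic identity for pairs of mirrors (Lemma~\ref{lem:identity}) and an inequality that lets a tensor of order six stand in for moments of all orders (Lemma~\ref{lem:average}).

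\paragraph*{Paper organization}
Section~\ref{sec:setup} fixes the hypotheses and the distance. Section~\ref{sec:reduction} presents the reduction, Section~\ref{sec:test} the test, and Section~\ref{sec:main} its guarantees and the lower bounds. Section~\ref{sec:cases} treats rotational and affine symmetry, and Section~\ref{sec:discussion} lists what remains open. All proofs are in the Supplementary Material.

\section{Setup}\label{sec:setup}

Throughout, $d\ge2$ and $n\ge 2$. The letter $C$ denotes an absolute constant that may change from line to line, so that constant factors can be absorbed into $d^C$. Let $\mathcal P$ be the class of laws on $\R^d$ with $\E\|X-\mu\|^2\le1$. This amounts to measuring the data in units of a known bound on their spread.

Running times count arithmetic operations, elementary functions and Gaussian draws. Spectral decompositions and projections onto an ellipsoid are treated as polynomial-time primitives.

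\subsection{Reflections, rotations and distance to symmetry}

For $u\in\Sp$, let $H_u=I-2uu^\top$ be the reflection in the mirror $u^\perp$, and let $R_u=-H_u$ be the reflection in the axis spanned by $u$. For a subspace $W$, let $\mathrm O(W)$ be the group of orthogonal maps that fix $W^\perp$ pointwise. We consider the families
\[
\cG_{\rm ax}=\big\{\{I,R_u\}:u\in\Sp\big\},\qquad
\cG_m=\{\mathrm O(W):\dim W=m\},\quad 1\le m\le d .
\]
The family $\cG_1$ is hyperplane symmetry, and $\cG_m$ with $m\ge2$ is rotational symmetry.

Put $\psi(x)=x/\sqrt{1+\|x\|^2}$ and $Y=\psi(X-\mu)$. The map $\psi$ is injective and $1$-Lipschitz, takes values in the unit ball, and commutes with $\Od$. For $g\in\Od$ define
\[
\Delta(P,g)^2=\int\big|\E e^{\mathrm i\ip{t}{gY}}-\E e^{\mathrm i\ip tY}\big|^2\,\mathcal N(0,I)(dt).
\]
This is the Gaussian-kernel distance between the laws of $gY$ and $Y$ \citep{gretton2012}; \citet{henze2003} use such a distance to test central symmetry. Set
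\[
\Delta(P,G)=\max_{g\in G}\Delta(P,g),\qquad \Delta_\cG(P)=\min_{G\in\cG}\Delta(P,G).
\]
The extrema are attained by compactness, and $H_0$ holds if and only if $\Delta_\cG(P)=0$.

\subsection{Polynomials and tensors}

Let $\cH_k$ be the space of real polynomials on $\R^d$ of degree at most $k$, with the inner product for which the monomials are orthogonal and $\|x^\beta\|^2=\beta!$. Let $\cH_\infty$ be the completion of their union. The group $\Od$ acts orthogonally by $(gf)(x)=f(g^{-1}x)$. The functions $\varphi_y(x)=\exp(\ip yx-\|y\|^2/2)$ satisfy $g\varphi_y=\varphi_{gy}$ and $\ip{\varphi_y}{\varphi_z}=e^{-\|y-z\|^2/2}$. Hence, with $f_P=\E\varphi_Y$,
\begin{equation}\label{eq:moments}
\Delta(P,g)^2=\|gf_P-f_P\|^2=\sum_{j\ge0}\frac{\|g\mathsf M_j-\mathsf M_j\|^2}{j!},\qquad
\mathsf M_j=\E\big[e^{-\|Y\|^2/2}\,Y^{\otimes j}\big].
\end{equation}
Tensors carry the Frobenius norm and the natural action of $\Od$. We write $\mathcal T=(\R^d)^{\otimes6}$.

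Let $a\wedge b=ab^\top-ba^\top$. Skew-symmetric matrices carry the norm $|K|^2=\frac12\tr K^\top K$. For a polynomial or a tensor $f$, let $D_Kf=\frac d{dt}e^{tK}f\big|_{t=0}$, and define the positive semidefinite matrix $B_f(v)$ by
\[
w^\top B_f(v)\,w=\|D_{v\wedge w}f\|^2 .
\]
Its entries are quadratic in $v$, and $B_f(v)v=0$. For $v\in\Sp$, its kernel is the largest subspace containing $v$ whose rotations preserve $f$.

\section{Symmetry without principal components}\label{sec:reduction}

In this section $\sigma_u$ stands either for $H_u$ throughout or for $R_u$ throughout. The following theorem is the core of the paper.

\begin{theorem}\label{thm:reduction}
Let $k\ge2$ and $\delta\in(0,2]$. Let $f\in\cH_k$ satisfy $\|f\|\le1$ and be given as a sum of $\ell$ terms of the form $c\ip yx^j$. Algorithm~1 below runs in time $(\ell\,d\,k^k\log(4/\delta))^C$ and returns a finite list $\mathcal L\subset\Sp$ with the following property. For each fixed $u\in\Sp$ with $\|\sigma_uf-f\|\le\delta$, with probability at least $1/2$ there is a rotation $g$ such that
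\[
gu\in\mathcal L\qquad\text{and}\qquad\|gf-f\|\le d^C\delta .
\]
In particular, $v=gu$ satisfies $\|\sigma_vf-f\|\le d^C\delta$.
\end{theorem}

The rotation $g$ is unavoidable, because the mirrors of $f$ may form a continuum. It is important that the exponent of $d$ does not depend on $k$. We shall need $k$ of order $\log n/\log\log n$, for which $k^k$ is polynomial in $n$ but $d^k$ is not polynomial in $(n,d)$.

The proof has three ingredients. The first treats tensors of fixed order.

\begin{proposition}\label{prop:tensor}
There are an absolute constant $C_0\ge1$ and a randomized algorithm that, given $T\in\mathcal T$ with $\|T\|\le1$ and $\gamma\in(0,1)$, returns at most $d^C$ subspaces in time $(d/\gamma)^C$. For each fixed $u\in\Sp$ with $\|H_uT-T\|\le(\gamma/d)^{C_0}$, with probability at least $1/2$ one of these subspaces, $W$, satisfies
\[
\dist(u,W)\le\gamma,\qquad \|D_{u\wedge v}T\|\le\gamma\quad\text{for all unit }v\in W .
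\]
\end{proposition}

The idea is that two mirrors of $T$ either meet at one of finitely many angles or are joined by a continuous family of mirrors. Along such a family $B_T$ is constant. This makes the entries of $B_T(u)$ joint eigenvalues of matrices that can be computed by convex programming.

The second ingredient passes from degree $k$ to order six. Let $J$ be a linear map from skew-symmetric matrices to $\cH_k$. Write $J_{bc}=J(e_b\wedge e_c)$, let $\partial_v$ be the directional derivative, and put
\begin{equation}\label{eq:F}
F(v,w)=\|\partial_vJ(v\wedge w)\|^2-\|v\|^2\|J(v\wedge w)\|^2 .
\end{equation}

\begin{lemma}\label{lem:average}
Let $W$ be a subspace of dimension $m\ge5k$ with orthonormal basis $z_1,\dots,z_m$, and let $v,w$ be independent standard Gaussian vectors in $W$. Then
\[
\E F(v,w)\le-2\sum_{b,c}\|J(z_b\wedge z_c)\|^2 .
\]
\end{lemma}

We take for $J$ a normalized version of the map $K\mapsto D_Kf$:
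\begin{equation}\label{eq:J}
LK=D_Kf,\qquad J=L(L^*L+\tau^2I)^{-1/2},\qquad\tau>0 .
\end{equation}
Then $F(v,w)=d^4\ip T{v^{\otimes4}\otimes w^{\otimes2}}$, where $T\in\mathcal T$ has entries
\begin{equation}\label{eq:T}
T_{aa'bb'cc'}=d^{-4}\big(\ip{\partial_aJ_{bc}}{\partial_{a'}J_{b'c'}}-\mathbf 1\{a=a'\}\ip{J_{bc}}{J_{b'c'}}\big).
\end{equation}
A mirror $u$ of $f$ is a mirror of $T$, and it satisfies $F(u,\cdot)\ge0$. The tensor $T$ may have more symmetry than $f$. However, if $T$ is invariant under the rotations of a subspace $W\ni u$, then $F\ge0$ on $W\times W$. By Lemma~\ref{lem:average}, either $\dim W<5k$ or $f$ itself is invariant under these rotations.

The third ingredient is a local iteration, which allows a small subspace to be searched on a coarse net. For $y\perp v$ write $\exp_v(y)=\cos\|y\|\,v+\sin\|y\|\,y/\|y\|$, with $\exp_v(0)=v$.

\begin{lemma}\label{lem:local}
Let $f\in\cH_k$ with $\|f\|\le1$, and put $r(v)=\|\sigma_vf-f\|$. Consider the iteration that replaces $v$ by $\exp_v(y)$, where $y$ is the shortest vector of $v^\perp$ with
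\[
\|\sigma_vf-f+2D_{y\wedge v}f\|\le r(v)/4,
\]
and stops if there is no such vector. Suppose that $r(u)\le\delta$ and that the starting point makes an angle of at most $1/(10k)$ with $u$. After at most $\max\{0,\lceil\log_2(2/\delta)\rceil\}$ steps the iteration visits a point $gu$, where $g$ is a rotation with $\|gf-f\|\le9\delta$.
\end{lemma}

\paragraph*{Algorithm 1: Candidate directions}
To \emph{refine} a unit vector is to run $\lceil\log_2(2/\delta)\rceil$ steps of this iteration and add all points visited to $\mathcal L$. To \emph{search} a subspace is to refine every point of a $1/(100k)$-net of its unit sphere.
\begin{enumerate}
\item If $d\le5k$, search $\R^d$ and stop.
\item If $\sigma_u=H_u$, set $\gamma=d^{-13}$ and $\tau=4d^2(d/\gamma)^{C_0}\delta$. Compute $T$ from \eqref{eq:J}--\eqref{eq:T} and apply Proposition~\ref{prop:tensor}. Search each returned subspace of dimension at most $5k$. In each larger one, refine a single arbitrary unit vector.
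\item If $\sigma_u=R_u$, split $f=f_++f_-$ into its parts of even and odd degree. If $\|f_-\|\le400k^2\delta$, apply Step~2 to $f_+$ with the reflections $H_u$. Otherwise put $h=f_-/\|f_-\|$, and search the span of the eigenvectors of $(\ip{\partial_ah}{\partial_bh})_{a,b}$ with eigenvalue at least $1/2$.
\end{enumerate}

\section{Testing symmetry}\label{sec:test}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, and let $k$ be the least integer with $k!\ge n$. Put $\widehat Y_i=\psi(X_i-\bar X_n)$ and
\[
\widehat f(x)=\frac1n\sum_{i=1}^n e^{-\|\widehat Y_i\|^2/2}\sum_{j=0}^k\frac{\ip{\widehat Y_i}x^j}{j!}.
\]
To each $v\in\Sp$ we attach a group $G_v\in\cG$ and a number $\Gamma(v)$, which bounds the asymmetry of $\widehat f$ under $G_v$. For $\cG_{\rm ax}$, take
\[
G_v=\{I,R_v\},\qquad\Gamma(v)=\|R_v\widehat f-\widehat f\| .
\]
For $\cG_m$, let $\lambda_m(v)$ be the $m$-th smallest eigenvalue of $B_{\widehat f}(v)$. Let $W_v$ be spanned by orthonormal eigenvectors for the $m$ smallest eigenvalues, the first being $v$. Take
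\[
G_v=\mathrm O(W_v),\qquad\Gamma(v)=m\big(\|H_v\widehat f-\widehat f\|+\pi\sqrt{\lambda_m(v)}\big).
\]
Fix $\alpha\in(0,1)$ and set
\[
\epsilon_n=\frac9{\sqrt{n\alpha}},\qquad
A_n=\begin{cases}d^{C_1}&\text{for }\cG_{\rm ax}\text{ and }\cG_1,\\ d^{C_1}\log n&\text{for }\cG_m,\ m\ge2,\end{cases}
\]
where $C_1$ is an absolute constant fixed in the proof of Theorem~\ref{thm:main}.

\paragraph*{Algorithm 2: Testing symmetry about an unknown subspace}
\begin{enumerate}
\item For each $\delta\in\{2,1,\frac12,\dots\}$ with $\delta\ge n^{-1/2}$, run Algorithm~1 on $\widehat f$ independently $\lceil\log_2(2/\alpha)\rceil$ times. Use $\sigma_u=R_u$ for $\cG_{\rm ax}$ and $\sigma_u=H_u$ otherwise.
\item Let $\widehat v$ minimize $\Gamma$ over the union of the lists and $\{e_1\}$. Put $\widehat G=G_{\widehat v}$ and $\widehat\Delta=\Gamma(\widehat v)$.
\item Reject $H_0$ if $\widehat\Delta>A_n\epsilon_n$.
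\end{enumerate}

\section{Main theoretical results}\label{sec:main}

The first theorem covers both testing and estimation. Probabilities refer to the sample and to the randomness of the algorithm.

\begin{theorem}\label{thm:main}
Let $\cG$ be $\cG_{\rm ax}$ or any $\cG_m$. Algorithm~2 runs in time $(nd)^C\log(2/\alpha)$, and the following hold for every $P\in\mathcal P$.
\begin{enumerate}
\item[(a)] With probability at least $1-\alpha$,
\[
\Delta(P,\widehat G)-\epsilon_n\le\widehat\Delta\le A_n\big(\Delta_\cG(P)+\epsilon_n\big).
\]
\item[(b)] If $H_0$ holds, the test rejects with probability at most $\alpha$.
\item[(c)] If $\Delta_\cG(P)>(A_n+1)\epsilon_n$, the test rejects with probability at least $1-\alpha$. For each fixed alternative, the rejection probability tends to one as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
No density, eigenvalue gap or identifiability condition is required. Part (a) also applies when $H_0$ is false, and then says that $\widehat G$ is nearly a best approximate symmetry. The separations of interest are inverse powers of $d$. Indeed, the last principal axis $u$ always gives $\Delta(P,H_u)\le2\E|\ip u{X-\mu}|\le2/\sqrt d$. By (c), every separation $d^{-c}$ is detected with polynomially many observations and operations. By \eqref{eq:moments}, this includes asymmetries that are visible only in moments of high order.
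\end{remark}

The dependence on $n$ cannot be improved, whatever the computing time.

\begin{proposition}\label{prop:lower}
For each $d$ there is $c_d>0$ such that, for each family $\cG$ in Theorem~\ref{thm:main} and each $n$, some $P\in\mathcal P$ has $\Delta_\cG(P)\ge c_d/\sqrt n$ and is rejected with probability at most $\alpha+1/4$ by every test of level $\alpha$.
\end{proposition}

Now let $\mathcal Q_r$ be the family of groups $\{I,Q_V\}$, where $Q_V$ is the reflection that fixes a subspace $V$ of dimension $r$ and reverses $V^\perp$. Thus $\mathcal Q_1=\cG_{\rm ax}$ and $\mathcal Q_{d-1}=\cG_1$. These are the hypotheses of \citet{cholaquidis2026} with a prescribed mirror dimension.

\begin{theorem}\label{thm:hard}
Consider laws $P\in\mathcal P$ supported on $\{0,\pm\frac13,\pm\frac23,\pm1\}^d$ whose covariance eigenvalues are positive and differ from each other by at least $d^{-2}$. Suppose that a randomized Turing machine, given $d$, $r$ and access to samples from any such $P$, decides between
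\[
\Delta_{\mathcal Q_r}(P)=0\qquad\text{and}\qquad\Delta_{\mathcal Q_r}(P)\ge d^{-5}/500
\]
in time polynomial in $d$, with error probability at most $1/3$. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

Under simple spectrum, the sign changes that preserve $P$ form a binary linear code, and the mirror dimension prescribes the weight of a codeword. The theorem is thus a relative of the hardness result of \citet{berlekamp1978}. We give a direct reduction from the maximum cut problem.

\section{Some particular cases}\label{sec:cases}

\subsection{Rotational and cylindrical symmetry}

For $\dim W\ge2$, a law is invariant under the rotations of $W$ if and only if it is invariant under $\mathrm O(W)$. Both statements say that the component in $W$ has a uniform direction, given its length and the component in $W^\perp$. So Theorem~\ref{thm:main} covers rotation in an unknown plane ($m=2$), cylindrical symmetry about an unknown axis ($m=d-1$), spherical symmetry ($m=d$), and every case in between. The exponents do not depend on $m$, since one mirror $v$ determines the rest of the subspace through $B_{\widehat f}(v)$.

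\subsection{Symmetry after an unknown affine transformation}

Suppose that $\Sigma$ is nonsingular. The affine version of \eqref{eq:null} states that $A(X-\mu)$ is invariant under some $G\in\cG$, for some invertible matrix $A$. It includes oblique reflections, elliptical symmetry within an unknown subspace, and ordinary elliptical symmetry. Let $P_Z$ be the law of $Z=(d\Sigma)^{-1/2}(X-\mu)$. Its covariance matrix is scalar, so principal components carry no information here.

\begin{corollary}\label{cor:affine}
The affine hypothesis holds if and only if $\Delta_\cG(P_Z)=0$. Suppose that $\E\|Z\|^4\le\kappa$ for a known $\kappa$, and let $\widehat\Sigma$ be the empirical covariance matrix. Apply Algorithm~2 to the vectors $(d\widehat\Sigma)^{-1/2}(X_i-\bar X_n)$ with $\epsilon_n=15d\sqrt{\kappa/(n\alpha)}$, and accept outright if $\epsilon_n>2$ or $\widehat\Sigma$ is singular. This polynomial-time test has level $\alpha$, and it has power at least $1-\alpha$ whenever $\Delta_\cG(P_Z)>(A_n+1)\epsilon_n$.
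\end{corollary}

\section{Discussion and concluding remarks}\label{sec:discussion}

An unknown mirror, axis or subspace of rotation can be found and tested in polynomial time for every distribution of bounded variance. A general reflection cannot, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even under simple spectrum.

Three questions remain. First, we have not treated $\mathcal Q_r$ when $\min(r,d-r)$ is a fixed number larger than one and eigenvalues are repeated. Our proof uses the fact that two mirrors determine a single plane rotation. Second, exhaustive search attains the separation $2\epsilon_n$ in every dimension, and we do not know whether some factor $d^{c}$ is the price of polynomial time. Third, our threshold is conservative and our convex program is very large. A practical version, with a sharp calibration such as the bootstrap of \citet{cholaquidis2026}, would be valuable.

\section*{Supplementary Material}
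The sections below contain the proofs of all the results stated above.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\numberwithin{equation}{section}

\section{Notation and conventions}

The matrices $e_a\wedge e_b$, $a<b$, are orthonormal, and $\|K\|_\op\le|K|$. We use the following elementary facts. Facts (F1) and (F2) hold on $\cH_k$, and on $\mathcal T$ with $k=6$.
\begin{enumerate}
\item[(F1)] $D_K$ is skew-adjoint, $\|D_K\|_\op\le k\|K\|_\op$, $D_{[K,A]}=[D_K,D_A]$ and $gD_Kg^{-1}=D_{gKg^{-1}}$. The matrix $e^K$ acts as $\exp D_K$, so $\|e^Kf-f\|\le\|D_Kf\|$.
\item[(F2)] If unit vectors $u,v$ make an angle $\phi\le\pi/2$, the plane rotation $\rho$ taking $u$ to $v$ is $\exp(\frac{\phi}{\sin\phi}\,v\wedge u)$. Hence $\|\rho f-f\|\le\frac\pi2\|D_{u\wedge v}f\|$. Moreover $\rho^2=H_vH_u=R_vR_u$.
\item[(F3)] For polynomials, $\partial_a$ is adjoint to multiplication by $x_a$, and $\|\partial_ax^\beta\|^2=\beta_a\|x^\beta\|^2$. Hence $\sum_a\|\partial_af\|^2\le k\|f\|^2$ on $\cH_k$, and $H_uf=-f$ implies $\|\partial_uf\|\ge\|f\|$.
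\end{enumerate}

\section{Auxiliary results}

In the first lemma we fix $T\in\mathcal T$ with $\|T\|\le1$, and write $\mathcal E(v)=H_vT-T$ and $B=B_T$. The map $\mathcal E$ is a polynomial of degree at most $12$ in $v$. For an integer $j$, let $s_j$ be the polynomial with $s_j(\cos\phi)=\sin(j\phi)/\sin\phi$, and put
\[
q(c)=\prod_{j=1}^{12}\big(s_j(c)/j\big)^2 .
\]
Then $\deg q=132$, $q(1)=1$, and $|q|\le1$ on $[-1,1]$.

\begin{lemma}\label{lem:identity}
For each $u\in\Sp$ and $a,b\le d$ there are polynomial maps $U,U':\Sp\to\mathcal T$, with degree and supremum norm bounded by absolute constants, such that for all $v\in\Sp$,
\[
q(\ip uv)\big(B_{ab}(v)-B_{ab}(u)\big)=\ip{U(v)}{\mathcal E(v)}+\ip{U'(v)}{\mathcal E(u)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $v=\cos\phi\,u+\sin\phi\,w$ with $w\perp u$ a unit vector, and let $c=\cos\phi$. The function $\Theta(\theta)=e^{\theta\,w\wedge u}T$ is a trigonometric polynomial of degree at most $6$. It satisfies
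\[
\Theta(2j\phi)=(H_vH_u)^jT,\qquad D_{v\wedge u}T=\sin\phi\;\Theta'(0).
\]
Assume first that $\sin(j\phi)\ne0$ for $1\le j\le12$. Interpolation at the $13$ distinct nodes $2j\phi$, $|j|\le6$, gives
\[
\Theta(\theta)=\sum_j\omega_j(\theta)\Theta(2j\phi),\qquad
\omega_j(\theta)=\prod_{i\ne j}\frac{\sin(\theta/2-i\phi)}{\sin((j-i)\phi)},\qquad\sum_j\omega_j=1,
\]
where $i$ also ranges over $-6,\dots,6$. For $j\ne0$ the factor with $i=0$ vanishes at $\theta=0$, so
\[
\sin\phi\;\omega_j'(0)=\frac12\cdot\frac{\prod_{i\ne0,j}s_{-i}(c)}{\prod_{i\ne j}s_{j-i}(c)} .
\]
The denominator divides $q$, because each value of $|j-i|$ is at most $12$ and occurs at most twice. Hence there are universal polynomials $p_j$ with
\[
q(c)\,D_{v\wedge u}T=\sum_{0<|j|\le6}p_j(c)\big((H_vH_u)^jT-T\big).
\]
By continuity this holds for all $v\in\Sp$. Each $(H_vH_u)^j$ is a word $g_1\cdots g_l$ in $H_u$ and $H_v$ with $l\le12$, and $g_1\cdots g_lT-T=\sum_ig_1\cdots g_{i-1}(g_iT-T)$. Therefore
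\begin{equation}\label{eq:step1}
q(c)\,D_{u\wedge v}T=\mathcal A(v)\mathcal E(v)+\mathcal A'(v)\mathcal E(u),
\end{equation}
where $\mathcal A,\mathcal A'$ are operator-valued polynomials whose degrees, and operator norms on the sphere, are bounded by absolute constants.

\emph{Step 2.} For skew-symmetric $A,A'$ put $\mathcal C(A,A')=\ip{D_AT}{D_{A'}T}$. By (F1), for every skew-symmetric $K$,
\[
\mathcal C([K,A],A')+\mathcal C(A,[K,A'])=\ip{D_KT}{(D_AD_{A'}+D_{A'}D_A)T}.
\]
Take $K=u\wedge v$, $A=u\wedge z$ and $A'=v\wedge z$, with $z$ a unit vector. From $[K,x\wedge y]=Kx\wedge y+x\wedge Ky$ we obtain
\[
[K,A]=cA-A'-\ip uzK,\qquad[K,A']=A-cA'-\ip vzK .
\]
On substitution the terms $c\,\mathcal C(A,A')$ cancel, leaving
\[
z^\top\big(B(u)-B(v)\big)z=\big\langle D_{u\wedge v}T,\ \big(D_AD_{A'}+D_{A'}D_A+\ip uzD_{A'}+\ip vzD_A\big)T\big\rangle .
\]
The second argument is linear in $v$ and bounded by an absolute constant. Multiply by $q(c)$, use \eqref{eq:step1}, and polarize in $z$.
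\end{proof}

The next lemma recovers the eigenvalues of a single approximate common eigenvector. The matrices need not commute, and no spectral gap is assumed.

\begin{lemma}\label{lem:eigen}
Let $M_1,\dots,M_p$ be real symmetric $N\times N$ matrices, $b\in\R^p$ and $\eta>0$. Suppose that some unit vector $y$ satisfies $\|M_iy-b_iy\|\le\eta$ for all $i$. Let $\xi\sim\mathcal N(0,I_p)$. With probability at least $1/2$, every orthonormal eigenbasis of $\sum_i\xi_iM_i$ contains a vector $z$ with
\[
|z^\top M_iz-b_i|\le64\,p^{3/2}N^3\eta\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
Put $A_i=M_i-b_iI$, $A=\sum_i\xi_iA_i$ and $\kappa=2\sqrt p\,\eta$. Since $\E\|Ay\|^2\le p\eta^2$, we have $\|Ay\|\le\kappa$ with probability at least $3/4$. In that case the eigenbasis contains a vector $z$ with $Az=\lambda z$ and $|\lambda|\le\kappa$.

Let $G=(A-\mathrm i\kappa I)^{-1}$, so that $\partial G/\partial\xi_i=-GA_iG$. Fix all coordinates of $\xi$ except $\xi_i$. The real and imaginary parts of an entry of $G$ are rational functions of $\xi_i$ of degree at most $2N$, bounded by $1/\kappa$. Each is constant or takes every value at most $2N$ times, so its total variation is at most $4N/\kappa$. The Gaussian density is less than $1/2$, and therefore $\E|(GA_iG)_{ab}|\le4N/\kappa$. By Markov's inequality, with probability at least $3/4$,
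\[
\sum_i\|GA_iG\|_\op\le16pN^3/\kappa .
\]
On the intersection of the two events,
\[
|z^\top A_iz|=(\lambda^2+\kappa^2)\,|z^\top GA_iGz|\le32pN^3\kappa .\qedhere
\]
\end{proof}

\section{Proofs of the structural results}

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
Put $\epsilon=(\gamma/d)^{C_0}$, with $C_0$ chosen at the end. The other constants in this proof do not depend on $C_0$, except in running times.

Let $\Pi_j$ be the space of restrictions to $\Sp$ of polynomials of degree at most $j$. Give it the norm $\|\cdot\|_2$ of $L_2$ of the uniform probability measure, and let $N_j=\dim\Pi_j$. By rotation invariance, the squares of an orthonormal basis of $\Pi_j$ sum to the constant $N_j$. Hence $\|p\|_\infty\le\sqrt{N_j}\|p\|_2$ on $\Pi_j$. Let $\Phi=(\Phi_1,\dots,\Phi_N)^\top$ be an orthonormal basis of $\Pi_{132}$. Fix an absolute integer $t\ge266$ that exceeds the degree bound in Lemma~\ref{lem:identity} by at least $144$. Then $N\le N_t\le d^C$.

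\medskip\noindent\emph{The convex program.} Let $\mathcal K$ be the set of linear functionals $\Lambda$ on $\Pi_t$ such that
\begin{enumerate}
\item[(i)] $|\Lambda(p)|\le\sqrt{N_t}\,\|p\|_2$ for all $p\in\Pi_t$;
\item[(ii)] $|\Lambda(p\,\mathcal E_\beta)|\le\epsilon\sqrt{N_t}\,\|p\|_2$ for all $p\in\Pi_{t-12}$ and each of the $d^6$ coordinates $\mathcal E_\beta$ of $\mathcal E$;
\item[(iii)] $S(\Lambda):=\Lambda(\Phi\Phi^\top)+2\epsilon I\succeq\epsilon I$.
\end{enumerate}
This set is convex. It lies in the ball of radius $\sqrt{N_t}$, contains the ball of radius $\epsilon d^{-C}$ about the origin, and has a polynomial-time separation oracle. On $\mathcal K$, the concave function $\log\det S(\Lambda)$ has a computable gradient and oscillation at most $N\log(d^C/\epsilon)$.

Under such conditions, the ellipsoid method maximizes to additive error $1$ in a number of steps polynomial in the dimension and in the logarithms of the oscillation and of the ratio of the radii \citep[Theorem~2.4]{bubeck2015}. Let $\Lambda$ be its output, and put $S=S(\Lambda)$. Form the symmetric matrices
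\[
M_{ab}=S^{-1/2}\Lambda(B_{ab}\,\Phi\Phi^\top)S^{-1/2},\qquad a,b\le d .
\]
Compute an orthonormal eigenbasis of $\sum_{a,b}\xi_{ab}M_{ab}$, where the $\xi_{ab}$ are independent standard Gaussians. For each vector $z$ of this basis, form the symmetric $d\times d$ matrix $\bar B_z=(z^\top M_{ab}z)_{a,b}$. Return the span $W_z$ of its eigenvectors with eigenvalues in $[-\gamma^2/2,\gamma^2/2]$.

\medskip\noindent\emph{The functional gives weight to every mirror.} Let $\|\mathcal E(u)\|\le\epsilon$. Evaluation at $u$ belongs to $\mathcal K$. Mix it with $\Lambda$, giving it weight $1/(N+1)$. The matrix in (iii) for the mixture dominates $\frac N{N+1}\big(S+\Phi(u)\Phi(u)^\top/N\big)$, and its determinant is at most $e\det S$. Hence
\[
e^{-1}\big(1+\Phi(u)^\top S^{-1}\Phi(u)/N\big)\le e,\qquad\text{so}\qquad\Phi(u)^\top S^{-1}\Phi(u)\le e^2N .
\]
Write $q_u(v)=q(\ip uv)=\theta^\top\Phi(v)$. Then $\|\theta\|=\|q_u\|_2\le1$ and $\theta^\top\Phi(u)=1$. By the Cauchy--Schwarz inequality, the vector $y=S^{1/2}\theta$ satisfies $\|y\|^2\ge1/(e^2N)$.

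\medskip\noindent\emph{A common eigenvector.} From the definitions,
\[
\big(M_{ab}-B_{ab}(u)I\big)y=S^{-1/2}\Big[\Lambda\big((B_{ab}-B_{ab}(u))\,q_u\,\Phi\big)-2\epsilon B_{ab}(u)\,\theta\Big].
\]
By Lemma~\ref{lem:identity}, the $l$-th coordinate of the first term in brackets equals
\[
\sum_\beta\Lambda(\Phi_lU_\beta\,\mathcal E_\beta)+\Lambda\big(\Phi_l\ip{U'}{\mathcal E(u)}\big).
\]
By (ii) and (i), its absolute value is at most $d^C\epsilon$. Also $|B_{ab}(u)|\le36$, and $\|S^{-1/2}\|_\op\le\epsilon^{-1/2}$ by (iii). So $y/\|y\|$ satisfies the hypothesis of Lemma~\ref{lem:eigen} with $\eta=d^C\sqrt\epsilon$. With probability at least $1/2$, some $z$ therefore has
\[
\|\bar B_z-B(u)\|_\op\le d^C\sqrt\epsilon\le\gamma^3/2,
\]
where the last inequality holds once $C_0$ is large enough.

For this $z$, the identity $B(u)u=0$ gives $\|\bar B_zu\|\le\gamma^3/2$, and hence $\dist(u,W_z)\le\gamma$. For a unit vector $v\in W_z$,
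\[
\|D_{u\wedge v}T\|^2=v^\top B(u)v\le\gamma^2/2+\gamma^3/2\le\gamma^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Choose coordinates so that $z_a=e_a$, and let all indices run from $1$ to $m$. Put $\mathsf C=\sum_{b,c}\|J_{bc}\|^2$ and $\zeta_c=\sum_a\partial_aJ_{ac}$, and let $\Xi=\sum_c\|\zeta_c\|^2$. The formula for Gaussian fourth moments gives $\E\|v\|^2\|J(v\wedge w)\|^2=(m+2)\mathsf C$. Together with (F3), it also gives
\[
\E\|\partial_vJ(v\wedge w)\|^2=\Xi+\sum_{a,b,c}\big(\|\partial_aJ_{bc}\|^2+\ip{\partial_aJ_{bc}}{\partial_bJ_{ac}}\big)\le\Xi+2k\,\mathsf C .
\]
Since $J_{ac}=-J_{ca}$,
\begin{equation}\label{eq:Xi}
\Xi=\sum_{a,c}\ip{J_{ac}}{x_a\zeta_c}=\frac12\sum_{a,c}\ip{J_{ac}}{x_a\zeta_c-x_c\zeta_a}.
\end{equation}
The relation $\partial_ax_c=x_c\partial_a+\mathbf 1\{a=c\}$ yields
\[
\sum_{a,c}\|x_a\zeta_c\|^2\le(m+k)\,\Xi,\qquad
\sum_{a,c}\ip{x_a\zeta_c}{x_c\zeta_a}=\Xi+\Big\|\sum_a\partial_a\zeta_a\Big\|^2\ge0 .
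\]
Thus $\sum_{a,c}\|x_a\zeta_c-x_c\zeta_a\|^2\le2(m+k)\Xi$. The Cauchy--Schwarz inequality in \eqref{eq:Xi} now gives $\Xi\le\frac12(m+k)\mathsf C$. Altogether,
\[
\E F(v,w)\le\Big(\frac{5k-m}2-2\Big)\mathsf C\le-2\,\mathsf C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $v$ be the current point, $y\perp v$ and $K=y\wedge v$. Put $\nu(y)=\|\sigma_vf-f+2D_Kf\|$. We have $e^Kv=\exp_v(y)$ and $\sigma_vK\sigma_v=-K$, so $\sigma_{\exp_v(y)}=e^{2K}\sigma_v$. Hence $r(\exp_v(y))=\|\sigma_vf-e^{-2K}f\|$. By (F1) and the inequality $|e^{\mathrm i\theta}-1-\mathrm i\theta|\le\theta^2/2$,
\[
\|e^{-2K}f-f+2D_Kf\|\le2k\|y\|\,\|D_Kf\| .
\]
Since $2\|D_Kf\|\le\nu(y)+r(v)$, it follows that
\begin{equation}\label{eq:linearize}
|\nu(y)-r(\exp_v(y))|\le k\|y\|\big(\nu(y)+r(v)\big).
\end{equation}
Suppose that $r(v)>8\delta$ and that $u=\exp_v(y^*)$, where $\|y^*\|\le1/(10k)$ is the angle between $u$ and $v$. Then \eqref{eq:linearize} gives $\frac9{10}\nu(y^*)\le(\frac18+\frac1{10})r(v)$, that is, $\nu(y^*)\le r(v)/4$. So the closed convex set $\{\nu\le r(v)/4\}$ contains $y^*$. Its shortest vector $y$ satisfies $\|y\|^2+\|y-y^*\|^2\le\|y^*\|^2$.

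The exponential map of the sphere is $1$-Lipschitz, so the angle to $u$ does not increase in this step. By \eqref{eq:linearize} again, $r(\exp_v(y))\le\frac38r(v)$. As $r\le2$ initially, within the stated number of steps we reach a point $v$ with $r(v)\le8\delta$ and angle at most $1/(10k)$ to $u$.

Let $g$ be the plane rotation taking $u$ to $v$. By (F2), $\|g^2f-f\|\le r(u)+r(v)\le9\delta$. The eigenvalues of $g$ on $\cH_k$ are of the form $e^{\mathrm i\theta}$ with $|\theta|\le1/10$, and for these $|e^{\mathrm i\theta}-1|\le|e^{2\mathrm i\theta}-1|$. Hence $\|gf-f\|\le9\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}
\emph{Running time.} Every polynomial used by the algorithm is a sum of polynomially many constants and terms $\ip ax\ip yx^j$. This form is preserved by $\Od$ and by $\partial_v$, and $D_K\ip yx^j=j\ip{Ky}x\ip yx^{j-1}$. Terms of different degrees are orthogonal, and
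\[
\big\langle\ip ax\ip yx^j,\ \ip bx\ip zx^j\big\rangle=j!\,\big(\ip ab\ip yz^j+j\ip az\ip yb\ip yz^{j-1}\big).
\]
So $L^*L$, $T$, $B_f(v)$ and each step of the iteration are computed in time $(\ell dk)^C$, without expanding $f$ into monomials. Only subspaces of dimension at most $5k$ are searched; in Step~3 this is shown below. For these, a normalized cubic grid provides a net with at most $k^{Ck}$ points.

\medskip\noindent\emph{Searching.} Suppose that a searched subspace is within distance $1/(100k)$ of $u$. Then some point of its net is within distance $3/(100k)$ of $u$, and hence within angle $1/(10k)$. Lemma~\ref{lem:local} gives the conclusion with the bound $9\delta$. This settles the case $d\le5k$. From now on $d>5k\ge10$.

\medskip\noindent\emph{Hyperplane case.} Put $f_0=(f+H_uf)/2$, so that $H_uf_0=f_0$ and $\|f-f_0\|\le\delta/2$. Define $L_0,J_0,F_0,T_0$ from $f_0$ by \eqref{eq:F}--\eqref{eq:T}, with the same $\tau$. The construction commutes with $\Od$. In particular $H_uT_0=T_0$, and
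\[
H_uJ_0(u\wedge w)=J_0\big(H_u(u\wedge w)H_u\big)=-J_0(u\wedge w).
\]
By (F3), it follows that
\begin{equation}\label{eq:positive}
F_0(u,w)\ge0\qquad\text{for all }w\in\R^d .
\end{equation}

By (F1), $\|L-L_0\|_{\rm HS}\le d^2\delta$ in Hilbert--Schmidt norm. For symmetric matrices $A,A'$ and a Lipschitz function $h$ one has $\|h(A)-h(A')\|_{\rm HS}\le\mathrm{Lip}(h)\|A-A'\|_{\rm HS}$, as is seen by using an eigenbasis of $A$ on the left and one of $A'$ on the right. Apply this to $h(s)=s/\sqrt{s^2+\tau^2}$, to $\left(\begin{smallmatrix}0&L^*\\L&0\end{smallmatrix}\right)$, and to its analogue for $L_0$. We get $\|J-J_0\|_{\rm HS}\le d^2\delta/\tau$. Since $\|J\|_\op,\|J_0\|_\op\le1$ and $k+1\le d$, formula \eqref{eq:T} and (F3) give
\[
\|T\|\le1,\qquad\|T-T_0\|\le2d^2\delta/\tau=\tfrac12(\gamma/d)^{C_0} .
\]
Thus $\|H_uT-T\|\le(\gamma/d)^{C_0}$, and Proposition~\ref{prop:tensor} applies. With probability at least $1/2$ it returns a subspace $W$ with the two stated properties. If $\dim W\le5k$, then $W$ is searched, and we are done because $\gamma\le1/(100k)$.

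Suppose that $m=\dim W>5k$. Let $v\in W$ be a unit vector with $\ip uv\ge0$, and let $\rho$ be the plane rotation taking $u$ to $v$. By (F2), $\|\rho T-T\|\le2\gamma$, so $\|T-\rho T_0\|\le3\gamma$. By \eqref{eq:positive}, for every unit vector $w$,
\[
F(v,w)\ge F_0(u,\rho^{-1}w)-3d^4\gamma\ge-3d^4\gamma .
\]
As $F$ is even in $v$, this holds for all unit vectors $v\in W$. By homogeneity, independent standard Gaussian vectors in $W$ satisfy $\E F(v,w)\ge-3d^4\gamma\,m^2(m+2)\ge-6d^7\gamma$. Lemma~\ref{lem:average} then gives
\begin{equation}\label{eq:Jsmall}
\|JK\|^2\le\tfrac32d^7\gamma\,|K|^2=\tfrac32d^{-6}|K|^2\qquad\text{for all skew-symmetric $K$ supported on }W .
\end{equation}

Let $v\in W$ be the unit vector that the algorithm refines, and let $u_1$ be the normalized projection of $u$ onto $W$. Then $\|u-u_1\|\le2\gamma$. Choose $K$ supported on $W$ with $|K|\le\pi$ and $e^Ku_1=v$. Split $K=K_0+K_1$ along the eigenspaces of $L^*L$, with eigenvalues at most $\tau^2$ for $K_0$ and larger than $\tau^2$ for $K_1$. By (F1), \eqref{eq:J} and \eqref{eq:Jsmall},
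\[
\|e^{K_0}f-f\|\le\|LK_0\|\le\pi\tau,\qquad|K_1|\le\sqrt2\,\|JK\|\le\sqrt3\,\pi d^{-3} .
\]
Put $u'=e^{K_0}u$. Then $\|H_{u'}f-f\|\le\delta':=\delta+2\pi\tau$. Since $\|e^K-e^{K_0}\|_\op\le|K_1|$, we also have $\|u'-v\|\le|K_1|+2\gamma\le6d^{-3}$. So the angle between $u'$ and $v$ is at most $10d^{-3}\le1/(10k)$.

By Lemma~\ref{lem:local}, applied with $u'$ and $\delta'$, the list contains a point $g'u'$ with $\|g'f-f\|\le9\delta'$. The rotation $g=g'e^{K_0}$ has $gu\in\mathcal L$ and $\|gf-f\|\le9\delta'+\pi\tau\le d^C\delta$.

\medskip\noindent\emph{Axial case.} Separating even and odd degrees in $\|R_uf-f\|\le\delta$ gives
\[
\|H_uf_+-f_+\|\le\delta,\qquad\|H_uf_-+f_-\|\le\delta .
\]
If $\|f_-\|\le400k^2\delta$, the hyperplane case applies to $f_+$. It yields $g$ with $\|gf-f\|\le d^C\delta+2\|f_-\|$, which is at most $d^C\delta$ after enlarging $C$.

Otherwise let $\eta=1/(400k^2)$ and $h_0=(h-H_uh)/2$, so that $H_uh_0=-h_0$ and $\|h-h_0\|\le\eta/2$. Write $A_h=(\ip{\partial_ah}{\partial_bh})_{a,b}$. By (F3), $\tr A_h\le k$ and $\|A_h-A_{h_0}\|_\op\le k\eta$. The first bound shows that the searched subspace $W$ has dimension at most $2k$. The matrix $A_{h_0}$ commutes with $H_u$, so $A_{h_0}u=\lambda u$, where $\lambda=\|\partial_uh_0\|^2\ge\|h_0\|^2\ge3/4$. Hence $\|(A_h-\lambda I)u\|\le k\eta$, which gives $\dist(u,W)\le4k\eta=1/(100k)$. The search therefore succeeds.

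\medskip
In all cases $\sigma_{gu}=g\sigma_ug^{-1}$, so $\|\sigma_{gu}f-f\|\le\delta+2\|gf-f\|$. This is the last assertion.
\end{proof}

\section{Level and power}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the choice of $k$, we have $(k-1)!<n$. Hence $2\le k\le C\log n$ and $k^k\le(k!)^2\le(kn)^2$. The polynomial $\widehat f$ is a sum of $n(k+1)$ terms, and $\|\widehat f\|\le1$. The running time follows from Theorem~\ref{thm:reduction}.

\medskip\noindent\emph{Sampling error.} We have $\|\varphi_y\|=1$ and $\|\varphi_y-\varphi_z\|\le\|y-z\|$. For $\|y\|\le1$, the part of $\varphi_y$ of degree above $k$ has squared norm at most $\sum_{j>k}1/j!\le1/n$. Therefore
\[
\|\widehat f-f_P\|\le n^{-1/2}+\|\bar X_n-\mu\|+\Big\|\frac1n\sum_i\varphi_{\psi(X_i-\mu)}-f_P\Big\| .
\]
Each term has mean square at most $1/n$, so $\E\|\widehat f-f_P\|^2\le9/n$. With probability at least $1-\alpha/2$ we thus have $2\|\widehat f-f_P\|\le\epsilon_n$. On this event, by \eqref{eq:moments},
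\begin{equation}\label{eq:uniform}
\big|\,\|g\widehat f-\widehat f\|-\Delta(P,g)\big|\le\epsilon_n\qquad\text{for all }g\in\Od .
\end{equation}

\medskip\noindent\emph{Lower bound in (a).} We claim that $\|g\widehat f-\widehat f\|\le\Gamma(v)$ for all $g\in G_v$. This is clear for $\cG_{\rm ax}$. For $\cG_m$, let $w\in W_v$ be a unit vector with $\ip vw\ge0$. Then $H_w=\rho H_v\rho^{-1}$, where $\rho$ is the plane rotation taking $v$ to $w$. By (F2),
\[
\|H_w\widehat f-\widehat f\|\le\|H_v\widehat f-\widehat f\|+\pi\sqrt{\lambda_m(v)} .
\]
Every element of $\mathrm O(W_v)$ is a product of at most $m$ such reflections, which proves the claim. Consequently,
\begin{equation}\label{eq:sound}
\widehat\Delta\ge\Delta(P,\widehat G)-2\|\widehat f-f_P\|\qquad\text{always.}
\end{equation}

\medskip\noindent\emph{Upper bound in (a).} Condition on a sample satisfying \eqref{eq:uniform}. Let $G^*$ attain $\Delta_\cG(P)$. Let $u$ be its axis in the axial case, and any unit vector of $W^*$ if $G^*=\mathrm O(W^*)$. Let $\delta$ be the smallest grid value that is at least $\min\{2,\Delta_\cG(P)+\epsilon_n\}$. Then $\delta\le2(\Delta_\cG(P)+\epsilon_n)$, and $\|g\widehat f-\widehat f\|\le\delta$ for all $g\in G^*$.

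By Theorem~\ref{thm:reduction}, with probability at least $1-\alpha/2$ one of the runs lists a point $v=gu$ with
\[
\|g\widehat f-\widehat f\|\le d^C\delta,\qquad\|\sigma_v\widehat f-\widehat f\|\le d^C\delta .
\]
For $\cG_{\rm ax}$, and for $\cG_1$ where $\lambda_1(v)=0$, this gives $\Gamma(v)\le d^C\delta$.

For $m\ge2$, let $\bar f$ be the Haar average of $\widehat f$ over $G^*$, so that $\|\widehat f-\bar f\|\le\delta$. For a unit vector $w\in W^*$ we have $D_{u\wedge w}\bar f=0$. By (F1),
\[
\|D_{v\wedge gw}\widehat f\|=\|D_{u\wedge w}(g^{-1}\widehat f-\bar f)\|\le k\,(d^C+1)\,\delta .
\]
The min--max principle, applied to the $m$-dimensional subspace $gW^*$, gives the same bound for $\sqrt{\lambda_m(v)}$. Thus $\Gamma(v)\le d^C\delta\log n$. A large enough absolute constant $C_1$ now yields (a).

\medskip
Part (b) and the first statement of (c) follow from (a), since $\Delta(P,\widehat G)\ge\Delta_\cG(P)$. Finally, by \eqref{eq:sound}, acceptance implies $2\|\widehat f-f_P\|\ge\Delta_\cG(P)-A_n\epsilon_n$. For a fixed alternative, the right side tends to $\Delta_\cG(P)>0$, while the left side tends to zero in probability.
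\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Suppose that $X'=A(X-\mu)$ is $G$-invariant. Its covariance matrix $\Sigma'$ commutes with $G$, so $(d\Sigma')^{-1/2}X'$ is $G$-invariant too. This vector is an orthogonal image of $Z$, and $\cG$ is closed under conjugation. Hence $\Delta_\cG(P_Z)=0$. The converse is immediate.

Since $\Delta_\cG\le2$, we may assume that $\epsilon_n\le2$. Put $t=d\sqrt{6\kappa/(n\alpha)}$, so that $6t\le\epsilon_n$ and $t\le1/3$; note that $\kappa\ge1$. Let $Z_i=(d\Sigma)^{-1/2}(X_i-\mu)$, and let $\widehat f_Z$ be the polynomial of Section~\ref{sec:test} built from the $Z_i$. Put
\[
U=\Sigma^{-1/2}\widehat\Sigma\,\Sigma^{-1/2}=\frac dn\sum_iZ_iZ_i^\top-d\,\bar Z_n\bar Z_n^\top .
\]
By Markov's inequality, with probability at least $1-\alpha/2$ the following three bounds hold:
\[
\Big\|\frac dn\sum_iZ_iZ_i^\top-I\Big\|_\op\le t,\qquad\|\bar Z_n\|^2\le\frac6{n\alpha},\qquad\|\widehat f_Z-f_{P_Z}\|\le3\sqrt{\frac6{n\alpha}}\le\frac32t .
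\]
On this event $\|U-I\|_\op\le t+t^2/d\le\frac32t<1$. So $\widehat\Sigma$ is invertible, and $O=\widehat\Sigma^{-1/2}\Sigma^{1/2}U^{1/2}$ is orthogonal. The whitened observations are $\widehat Z_i=OU^{-1/2}(Z_i-\bar Z_n)$, and they satisfy $\frac1n\sum_i\|\widehat Z_i\|^2=1$. Moreover,
\[
\|O^\top\widehat Z_i-(Z_i-\bar Z_n)\|\le\|I-U^{1/2}\|_\op\|\widehat Z_i\|\le\|I-U\|_\op\|\widehat Z_i\| .
\]
By the Lipschitz bounds for $\psi$ and $\varphi$, the polynomial built from the $\widehat Z_i$ satisfies $\|\widehat f-Of_{P_Z}\|\le3t\le\epsilon_n/2$. Thus \eqref{eq:uniform} holds for the orthogonal image of $P_Z$ under $O$, which has the same value of $\Delta_\cG$. The rest of the proof of Theorem~\ref{thm:main}(a) is conditional on the sample and applies unchanged.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $P_0$ be uniform on $\Sp$; it satisfies $H_0$ for every family. For small $t>0$ let $dP_t=(1+th)\,dP_0$, where
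\[
h(x)=\sum_{i=1}^d i\Big(x_i^2-\frac1d\Big)+\sum_{i=1}^d\Big(x_i^3-\frac3{d+2}x_i\Big).
\]
Under $P_0$, the function $h$ is orthogonal to constants and to linear functions. So $P_t$ has mean zero and belongs to $\mathcal P$.

Suppose that $g\in\Od$ preserves $h$ on the sphere. It preserves the even part, so it is a diagonal matrix of signs. It also preserves the odd part, which is nonzero at each $e_i$, so $g=I$. Hence $\Delta(P_t,g)=t\,c(g)$, where $c$ is continuous and positive away from $I$. Every group in our families contains an element of the compact set $\{H_u,R_u:u\in\Sp\}$. Therefore $\Delta_\cG(P_t)\ge c_d't$ for some $c_d'>0$.

The $\chi^2$ divergence of $P_t^{\otimes n}$ from $P_0^{\otimes n}$ is $(1+t^2\int h^2\,dP_0)^n-1$. It is at most $1/4$ when $t=c_d''/\sqrt n$ with $c_d''$ small, and then the total variation distance is at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
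Computing the size of a maximum cut in a simple graph is NP-hard \citep{garey1976}. Take a graph with $N$ vertices and at least one edge. Use one coordinate for each vertex and $N+1$ coordinates for each edge, so that the total number $d$ is at least $5$. Call $(a,b,c)$ a \emph{triple} if $a<b$ are adjacent vertices and $c$ is one of the coordinates of their edge. There are at most $d$ triples.

\medskip\noindent\emph{The distribution.} Let $\eta=1/(2d^2)$, and let $s,s'$ be independent uniform signs. With probability $1-\eta$, set $X=se_i$, where $i$ is chosen with probability $2i/(d(d+1))$. With probability $\eta$, choose a triple uniformly and set
\[
X=\tfrac13(2s\,e_a+2s'e_b+ss'e_c).
\]
This law can be sampled in polynomial time, with exponentially small error. It has $\|X\|=1$ and mean zero. Its covariance matrix $\Sigma$ is diagonal and positive definite, and consecutive diagonal entries increase by at least $2(1-\eta)/(d(d+1))-\eta\ge d^{-2}$. The tensor $M=\E X^{\otimes3}$ has $\|M\|\le1$, and $M_{abc}\ge\frac4{27}\eta/d=\frac2{27}d^{-3}$ for every triple.

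Call a diagonal sign matrix $S$ \emph{admissible} if $S_{aa}S_{bb}S_{cc}=1$ for every triple. An admissible matrix preserves $P$. Any other diagonal sign matrix has $\|SM-M\|\ge\frac4{27}d^{-3}$.

\medskip\noindent\emph{The gap.} Let $Q=Q_V$ with $\dim V=r$, and suppose that $\epsilon:=\Delta(P,Q)<d^{-5}/500$. Here $Y=X/\sqrt2$, so the terms $j=2,3$ of \eqref{eq:moments} give
\[
\|Q\Sigma-\Sigma Q\|\le9\epsilon,\qquad\|QM-M\|\le9\epsilon
\]
in Frobenius norm. By the eigenvalue gaps, the off-diagonal part of $Q$ has norm at most $9d^2\epsilon$. Also $1-|Q_{ii}|\le\sum_{j\ne i}Q_{ij}^2$. So some diagonal sign matrix $S$ has $\|Q-S\|\le13d^2\epsilon$. The traces of $Q$ and $S$ are integers that differ by less than one, and hence $S$ has exactly $r$ entries equal to $+1$. Moreover,
\[
\|SM-M\|\le9\epsilon+3\cdot13d^2\epsilon<\tfrac4{27}d^{-3},
\]
so $S$ is admissible. We conclude that $\Delta_{\mathcal Q_r}(P)=0$ if some admissible matrix has exactly $r$ entries $+1$, and that $\Delta_{\mathcal Q_r}(P)\ge d^{-5}/500$ otherwise.

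\medskip\noindent\emph{The reduction.} An admissible matrix is determined by the set $A$ of vertices with sign $-1$, and every set $A$ occurs. The total number of entries $-1$ is $|A|+(N+1)\,\mathrm{cut}(A)$. Run the supposed machine for every $r<d$, with repetitions to reduce the error, and let $r_0$ be the least $r$ for which it reports $\Delta_{\mathcal Q_r}(P)=0$. Since $|A|\le N$, with high probability $\lfloor(d-r_0)/(N+1)\rfloor$ is the size of a maximum cut.
\end{proof}

\end{document}
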